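\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rque}[theo]{Remark}
\newtheorem{defin}[theo]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Zb}{\breve{\mathbb{Z}}}
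\newcommand{\Irr}{\ensuremath{\mathbf{(Irr_{\overline{\rho}})}}}
\newcommand{\LI}{\ensuremath{\mathbf{(LI_{Ind\,\overline{\rho}})}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weak Lefschetz and Hilbert modular varieties]{The weak Lefschetz theorem and integral cohomology of Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of Dimitrov on Hilbert modular varieties:

-- the concentration of the localized integral cohomology in the middle degree,

-- the congruence criterion in terms of the adjoint $L$-value,

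-- the freeness of the cohomology over the local Hecke algebra, which is Gorenstein.

\medskip
The main tool is the weak Lefschetz theorem at an auxiliary split prime $\ell$. It shows that $\prod_{v\mid \ell}(T_v^2-(\ell+1)^2S_v)$ kills the cohomology below the middle degree. Once this is known, only the last step of the Hodge filtration is needed at $p$. Neither Bernstein--Gelfand--Gelfand complexes nor perfectoid spaces appear.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Throughout, $F$ is a totally real field, $d=[F:\Q]$, $\go$ is its ring of integers, $J_F$ is its set of embeddings in $\overline{\Q}$, and $\widetilde F$ is its Galois closure. A weight $k=(k_\tau)_{\tau\in J_F}$ consists of integers $k_\tau\geq2$ of equal parity. We set $k_0=\max k_\tau$, $n_\tau=k_\tau-2$, $m_\tau=(k_0-k_\tau)/2$, $|n|=\sum n_\tau$ and $|m|=\sum m_\tau$.

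We fix a newform $f\in S_k(\gn,\psi)$ with Hecke eigenvalues $c(f,\ga)$, a prime $p$ and an isomorphism $\C\cong\overline{\Q}_p$. Coefficients lie in a sufficiently large finite extension $E$ of $\Q_p$, with integers $\cO$, maximal ideal $\cP=(\varpi)$ and residue field $\kappa$. Let $\rb:\G_F\to\GL_2(\kappa)$ be the reduction of the Galois representation $\rho_f$ of $f$ \cite{Ta}. For $v\nmid\gn p$, the matrix $\rb(\Frob_v)$ has trace $c(f,v)$ and determinant $\psi(v)\N(v)$.

\subsection{Hypotheses.}
Extend each $\tau\in J_F$ to $\tilde\tau\in\G_\Q$, and put $\rb^{\,\tau}(g)=\rb(\tilde\tau^{-1}g\tilde\tau)$ for $g\in\G_{\widetilde F}$. The following conditions come from Dimitrov's paper \cite{Dim}.

\medskip
{\bf (I)} $p$ is unramified in $F$ and prime to $\gn$.

\smallskip
{\bf (II)} $p-1>\sum_\tau(k_\tau-1)$, that is, $|n|+d\leq p-2$.

\smallskip
\Irr\ The representation $\rb$ is absolutely irreducible.

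\smallskip
\LI\ In suitable bases, the image of $(\rb^{\,\tau})_\tau:\G_{\widetilde F}\to\GL_2(\kappa)^{J_F}$ contains
$$\{(M_i^{\sigma_{i,\tau}})_{i\in I,\tau\in J_F^i}\ :\ (M_i)\in\SL_2(\F_q)^I\}.$$
Here $q$ is a power of $p$, $J_F=\coprod_{i\in I}J_F^i$, and for each $i$ the $\sigma_{i,\tau}\in\Gal(\F_q/\F_p)$ are distinct.

\medskip
Conditions {\bf (I)} and {\bf (II)} are in force in the whole paper; in particular $p$ is odd. Clearly \LI\ implies \Irr.

\subsection{Cohomological results.}
Let $Y_K$ be the Hilbert modular variety of level $K$. Our starting point does not involve $f$. It concerns a cofinal family of levels, which we call fine (Def.~\ref{fine}).

\begin{theo}\label{kill}
Let $K$ be a fine level, and let $\ell\neq p$ be a prime which splits completely in $F$ and at which $K$ is maximal. Then the operator
$$D_\ell=\prod_{v\mid\ell}\bigl(T_v^2-(\ell+1)^2S_v\bigr)$$
annihilates $\rH^i(Y_K,\kappa)$ for all $i<d$.
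\end{theo}

The reason is that in characteristic $\ell$ these groups inject into the cohomology of the non-ordinary locus. An abelian variety which is supersingular at $v$ has only one $v$-isogeny, and performing that isogeny twice gives $S_v$.

Now let $Y$ have level $K_1(\gn)$, and let $\bV_n$ be the local system of weight $n$. Write $\rH^d_!(Y,\bV_n(\cO))'$ for the image of $\rH^d_c(Y,\bV_n(\cO))$ in $\rH^d(Y,\bV_n(E))$, and $\T$ for the full Hecke algebra of this lattice. The form $f$ defines a maximal ideal $\gm$. We write $\gm'$ for its restriction to the Hecke operators away from any given finite set $\Sigma$ containing the primes dividing $\gn p$ (see \S\ref{hecke}).

\begin{theo}\label{cohom}
{\rm (i)} Under \Irr, the boundary cohomology $\rH^\bullet_\partial(Y,\bV_n(\cO))_{\gm'}$ is zero, and $\rH^d_!(Y,\bV_n(\cO))'_{\gm'}$ is self-dual for the twisted Poincar\'e pairing.

{\rm (ii)} Under \LI, the groups $\rH^i(Y,\bV_n(R))_{\gm'}$ vanish for $i\neq d$ and $R=\kappa,\cO,E/\cO$. The $\cO$-module $\rH^d(Y,\bV_n(\cO))_{\gm'}$ is free, with Pontryagin dual $\rH^d(Y,\bV_n(E/\cO))_{\gm'}$.
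\end{theo}

This is \cite[Thm.~0.3]{Dim}, where (i) has two further hypotheses on the weight. Caraiani and Tamiozzo \cite{CT} have since proved the vanishing in (ii) whenever $\rb$ has non-solvable image.

\subsection{Arithmetic results.}
Let $\Lambda^*(\Ad^0(f),s)$ be the completed imprimitive adjoint $L$-function, $W(f)$ the root number and $\Omega_f^\pm$ two complementary periods (see \S\ref{congr}).

\medskip
\noindent{\bf Theorem A} (\S\ref{congr}). {\it Assume {\bf (I)}, {\bf (II)} and \Irr. If $\frac{W(f)\Lambda^*(\Ad^0(f),1)}{\Omega_f^+\Omega_f^-}$ lies in $\cP$, then some normalized eigenform $g\neq f$ in $S_k(\gn,\psi)$ satisfies $c(g,\ga)\equiv c(f,\ga)\pmod\cP$ for all $\ga$.}

\medskip
The main theorem is the following.

\medskip
\noindent{\bf Theorem B} (\S\ref{free}). {\it Assume {\bf (I)}, {\bf (II)} and \LI.

{\rm (i)} The space $\rH^\bullet(Y,\bV_n(\kappa))[\gm]$ lies in degree $d$ and has dimension $2^d$.

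{\rm (ii)} The module $\rH^\bullet(Y,\bV_n(\cO))_\gm$ lies in degree $d$ and is isomorphic to $\T_\gm^{\,2^d}$.

{\rm (iii)} The ring $\T_\gm$ is Gorenstein.}

\medskip
Both are due to Dimitrov \cite{Dim}, Theorem A with the two further hypotheses just mentioned. They extend results of Hida \cite{Hi1} and Ghate \cite{Gh}, and of Mazur \cite{Ma}, Faltings--Jordan \cite{FJ} and Diamond \cite{Dia}, respectively.

\subsection{Earlier proofs.}
In \cite{Dim} the vanishing is deduced from the Fontaine--Laffaille weights of the cohomology in every degree. These are computed with an integral Bernstein--Gelfand--Gelfand complex. The Galois constituents of possible torsion classes are identified through congruence relations and the modular representation theory of $\SL_2(\F_q)$. The boundary is treated with a theorem of Pink and an analysis of $\rb$ on inertia. The proof of vanishing in \cite{CT} uses instead the Hodge--Tate period map, perfectoid Igusa varieties and a geometric Jacquet--Langlands transfer between unitary Shimura varieties.

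None of this is needed here. Theorem \ref{kill} rests on Artin's vanishing theorem. It shows that there is no torsion, so the Galois constituents can be read off in characteristic zero. They are then counted with a single exact functor. For this count we keep three external inputs which \cite{Dim} also uses: the theorem of Brylinski--Labesse, Faltings' comparison theorem and the $q$-expansion principle.

Several ideas are borrowed. Discarding the non-ordinary locus at a generic auxiliary prime is the strategy of \cite{CS,Bo,CT}, and Artin vanishing on Newton strata is used in \cite{Bo,CT}. A statement of the same shape as Theorem \ref{kill}, obtained by other methods for other Shimura varieties, appears in \cite{AHTW}. The relation on the supersingular locus is, for modular curves, the one behind Mazur's principle \cite{Ri}. That the boundary is Eisenstein goes back to Harder \cite{Ha}. Counting constituents by $q$-expansions, and deducing freeness by duality, is the method of \cite{Ma,FJ,Dia,Dim}. Our contribution is the direct proof of Theorem \ref{kill} and the resulting shortening of the rest.

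\section{Hilbert modular varieties and their cohomology.}

This section recalls the standard facts that we use.

\subsection{Levels.}
Let $G=\Res^F_\Q\GL_2$, let $B$ be its upper triangular subgroup, and let $\mathfrak H$ be the upper half-plane. For $K$ open in $G(\widehat\Z)$ we have $Y_K(\C)=G(\Q)_+\backslash(\mathfrak H^d\times G(\A_f)/K)$. We write $K(N)$ for the principal congruence subgroup. For $K\subset K_1(\gn)$, the sheaf $\bV_n$ is attached to the representation $\bigotimes_\tau\Sym^{n_\tau}\otimes\det^{m_\tau}$ of the $p$-component of $K$.

The orbifold points of $Y$ have order prime to $p$. Indeed, an element of order $p$ in $\PGL_2(F)$ forces $\zeta_p+\zeta_p^{-1}\in F$, which {\bf (I)} excludes for $p\geq5$. By {\bf (II)} the only other case is $p=3$, $F=\Q$, $k=2$, where the level of $f$ is at least $11$ and there are no orbifold points. Hence Poincar\'e duality holds on $Y$. For $K'$ open and normal in $K\subset K_1(\gn)$, with covering group $\Delta$, we also have the Hochschild--Serre spectral sequence
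\begin{equation}\label{HS}
\rH^a(\Delta,\rH^b(Y_{K'},\bV))\Rightarrow\rH^{a+b}(Y_K,\bV),
\end{equation}
and likewise for $\rH_\partial$. It commutes with the Hecke operators at the primes $v\nmid p$ where $K'$ is maximal. If $K'\subset K(p)$, then $\bV_n(\kappa)$ and its dual are constant on $Y_{K'}$, compatibly with these operators.

\begin{defin}\label{fine}
An open normal subgroup $K$ of $G(\widehat\Z)$ is \emph{fine} if $K\subset K(N)$ for some $N\geq3$ and $\go^\times_+\cap\det K=(\go^\times\cap K)^2$.
\end{defin}

Every $K(N)$ with $N\geq3$ contains a fine subgroup, which is maximal at $p$ if $p\nmid N$ (cf.\ \cite[\S2]{TX}). To see this, put $U=\go^\times\cap K(N)$. By Chevalley's theorem \cite{Che} there is $N'$ prime to $p$ such that all units congruent to $1$ modulo $N'$ lie in $U^2$. Then $U\cdot K(NN')$ is fine.

\subsection{Integral models.}\label{models}
Let $r$ be a prime unramified in $F$, let $\Zb_r=W(\overline\F_r)$, and let $K$ be fine and maximal at $r$. The smooth model of $Y_K$ over $\Zb_r$ is the quotient of a fine moduli scheme of polarized Hilbert--Blumenthal abelian varieties by the group $\go_+^\times/(\go^\times\cap K)^2$. Since $K$ is fine, this group permutes the connected components freely. So $Y_K$ is isomorphic to a union of components of the moduli scheme, and carries a universal abelian scheme $\pi:\mathcal A\to Y_K$. We need the following facts \cite{Ra,Ch,DT,La,Pa}.

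\smallskip
(G1) $Y_K$ has smooth proper toroidal compactifications $\overline Y_K$, whose boundary is a relative normal crossings divisor, and over which $\mathcal A$ has a log smooth compactification.

\smallskip
(G2) The minimal compactification of the special fiber is projective. On it, the Hasse invariant is a section of an ample line bundle. It vanishes exactly at the non-ordinary abelian varieties, and not at the cusps.

\smallskip
(G3) Let $v\mid r$ have degree one. The scheme $Y_0(v)$ classifying finite flat subgroups $C\subset A[v]$ of order $r$ has two maps to $Y_K$, namely $\pi_1(A,C)=A$ and $\pi_2(A,C)=A/C$. The map $\pi_1$ is finite flat of degree $r+1$.

\subsection{Hecke operators and $q$-expansions.}\label{hecke}
As in \cite[\S3]{Hi2} and \cite[\S1.10]{Dim}, we normalize the operators at $p$. Thus $T_{0,\ga}$ is $T_\ga$ divided by $\prod_{\gp\mid p}\prod_{\tau\mid\gp}p^{m_\tau v_\gp(\ga)}$, and $c_0(g,\ga)$ is the Fourier coefficient $c(g,\ga)$ divided by the same number. Remark \ref{norm} shows that Theorem B does not depend on this normalization.

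Let $\bT$ be the abstract commutative $\cO$-algebra generated by the $T_{0,\ga}$, so that $\T$ is a quotient of $\bT$. Let $\bT'$ be its subalgebra generated by the $T_v$ and $S_v$ for $v\notin\Sigma$. The eigenvalues of $f$ modulo $\cP$ define $\gm\subset\bT$, and $\gm'=\gm\cap\bT'$. When we work at a smaller level, $\Sigma$ is understood to contain its bad primes. For modules of finite type over $\cO$, localization at $\gm$ or $\gm'$ is projection to a direct summand.

Let $\cS$ be the module of cusp forms $g$ of weight $k$ and level $K_1(\gn)$ with all $c_0(g,\ga)$ in $\cO$. It is a $\bT$-stable lattice, and \cite[\S\S4--5]{Hi2}
\begin{equation}\label{coef}
c_0(T_{0,\ga}g,\go)=c_0(g,\ga).
\end{equation}
In particular the Hecke algebra of $\cS\otimes E$ is dual to $\cS\otimes E$. Up to units, the $c_0(g,\ga)$ are the $q$-expansion coefficients at the cusp $\infty$ of the components of $Y$. The $q$-expansion principle \cite{Ra} therefore says the following. For $K\subset K_1(\gn)$ fine and maximal at $p$, the module $\cS\otimes_{\Z_p}\Zb_p$ is that of the $K_1(\gn)$-invariant geometric cusp forms of weight $k$ on $\overline Y_K\otimes_{\Z_p}\cO$.

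\subsection{Cohomology in characteristic zero and duality.}\label{charzero}
By the Eichler--Shimura--Harder isomorphism \cite{Ha,Hi3}, the cuspidal part of $\rH^d(Y,\bV_n(\C))$ is a sum of $2^d$ copies of the Hecke module $\cS\otimes\C$. They are the eigenspaces of the group $\{\pm1\}^{J_F}$ of partial complex conjugations, and are indexed by the subsets $J\subset J_F$. The remaining systems of eigenvalues, like those of Eisenstein series, are sums of two algebraic Hecke characters. Under \Irr\ they disappear after localization at $\gm'$.

\begin{theo}[Brylinski--Labesse \cite{BL}]\label{BL}
Let $g$ be a newform of weight $k$ and level dividing $\gn$. As a representation of $\G_{\widetilde F}$, the $g$-isotypic part of $\rH^d(Y_{\overline\Q},\bV_n(E))$ has the same semisimplification as a sum of copies of $\bigotimes_\tau\rho_g^\tau$.
\end{theo}

Since $n_\tau<p$, the sheaf $\bV_n(\cO)$ is self-dual up to a twist. Composing Poincar\'e duality with the Atkin--Lehner involution gives the \emph{twisted Poincar\'e pairing} (see \cite{Gh})
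$$[\ ,\ ]:\rH^d_c(Y,\bV_n(\cO))\times\rH^d(Y,\bV_n(\cO))\to\cO.$$
It is perfect modulo torsion, and all elements of $\bT$ are self-adjoint for it.

\section{Consequences of the hypotheses on $\rb$.}

\begin{lemma}\label{primes}
{\rm (i)} Assume \Irr, and let $N\geq1$. There are infinitely many primes $v=(\alpha)$ with $\alpha$ totally positive, $\alpha\equiv1\pmod N$ and $T_v-2\notin\gm$.

{\rm (ii)} Assume \LI. There are infinitely many primes $\ell$, completely split in $F$, with $D_\ell\notin\gm$.
\end{lemma}

\begin{proof}
(i) Suppose that $\tr\rb=2$ on the commutator subgroup of $\G_F$. Its image is then a normal unipotent subgroup of the image of $\rb$, hence is trivial by irreducibility. So $\rb$ has abelian image, contrary to \Irr. Thus some element acting trivially on the strict ray class field modulo $N$ has trace $\neq2$, and Chebotarev's theorem applies.

(ii) As $p$ is odd, $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ lies in the commutator subgroup of $\SL_2(\F_p)$. So the commutator subgroup of $\G_{\widetilde F}$ contains an element $g$ with $\rb^{\,\tau}(g)=w$ for all $\tau$. It fixes $\zeta_p$. By Chebotarev's theorem, infinitely many completely split $\ell$ satisfy $\ell\equiv1\pmod p$ and $c(f,v)\in\cP$ for all $v\mid\ell$. For these, $D_\ell\equiv\prod_{v\mid\ell}(-4\psi(v))\not\equiv0\pmod\gm$.
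\end{proof}

The next lemma is a special case of a theorem of Brauer and Nesbitt.

\begin{lemma}\label{irred}
Under \LI, the representation $\overline R=\bigotimes_\tau\rb^{\,\tau}$ of $\G_{\widetilde F}$ is absolutely irreducible.
\end{lemma}

\begin{proof}
It suffices to treat one factor $\SL_2(\F_q)$. It acts on the tensor product $V$ of the twists of the standard representation $\langle e_1,e_2\rangle$ by $x\mapsto x^{p^j}$, for $j$ in a set $A$ of integers with $1\leq p^j<q$. In the obvious basis,
$$\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)(\otimes e_2)=\sum_{J\subset A}x^{\sum_{j\in J}p^j}e_J .$$
The exponents are distinct and less than $q$, so these functions of $x\in\F_q$ are linearly independent. Hence $\otimes e_2$ generates $V$ under the upper unipotent group. As $V$ is self-dual, the invariants of this $p$-group form a line, spanned by $\otimes e_1$. Over any extension of $\kappa$, a non-zero subrepresentation therefore contains $\otimes e_1$, hence $w(\otimes e_1)=\otimes e_2$, hence everything.
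\end{proof}

\section{The boundary and congruences.}

\subsection{Vanishing of the localized boundary cohomology.}

\begin{prop}\label{boundary}
Under \Irr, we have $\rH^\bullet_\partial(Y_K,\bV_n(R))_{\gm'}=0$ for $K\subset K_1(\gn)$ and $R=\kappa,\cO$.
\end{prop}

\begin{proof}
Choose $N$ divisible by $p$ with $K(N)\subset K$, and $v=(\alpha)\notin\Sigma$ as in Lemma \ref{primes}(i). By \eqref{HS} and Nakayama's lemma, it suffices to show that $T_v-2$ is nilpotent on $\rH^\bullet_\partial(Y_{K(N)},\kappa)$. This is the cohomology of $B(\Q)_+\backslash(\mathfrak H^d\times G(\A_f)/K(N))$ \cite{Ha}.

By the Iwasawa decomposition and approximation, each component is represented by an element $x\in G(\A_f)$ with $x_v=1$ which is the product of a diagonal matrix and an element of $G(\widehat\Z)$. As $K(N)$ is normal in $G(\widehat\Z)$, the component is $(\Lambda\rtimes U)\backslash\mathfrak H^d$. Here $\Lambda$ is a fractional ideal prime to $v$, acting by translations, and $U$ is a group of totally positive units.

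The cosets defining $T_v$ are represented by the $v$-components of $\left(\begin{smallmatrix}1&0\\0&\alpha\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}\alpha&b\\0&1\end{smallmatrix}\right)$, for $b\in\Lambda/\alpha\Lambda$. These matrices lie in $B(\Q)_+$, and away from $v$ they lie in $xK(N)x^{-1}$. So $T_v$ preserves the component, and sends $z$ to $\alpha z$ together with the points $(z-b)/\alpha$. In other words $T_v=\delta^*+\delta_*$, where $\delta$ is the self-covering $z\mapsto\alpha z$, of degree $\N(v)$.

The map $\delta$ acts trivially on $U$. It acts trivially on $\rH^\bullet(\Lambda,\kappa)=\wedge^\bullet\Hom(\Lambda,\kappa)$ too, because $\alpha\equiv1\pmod p$. By the spectral sequence of $\Lambda\rtimes U$, the operator $\delta^*$ is unipotent. Finally $\delta_*\delta^*=\N(v)=1$ in $\kappa$, so $T_v-2=\delta^*+(\delta^*)^{-1}-2$ is nilpotent.
\end{proof}

Thus $\rH^\bullet_c$ and $\rH^\bullet$ agree after localization at $\gm'$. With \S\ref{charzero}, this proves Theorem \ref{cohom}(i).

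\subsection{Proof of Theorem A.}\label{congr}
This paragraph follows Hida's method \cite{Hi1}, and is not used later. Put $L=\rH^d_!(Y,\bV_n(\cO))'_\gm$. As $p$ is odd, the $f$-eigenspace $L[f]$ has a basis $(\eta_J)_{J\subset J_F}$ of eigenvectors for $\{\pm1\}^{J_F}$. Fix $J$, with complement $J^c$. The periods are defined by writing the Eichler--Shimura classes of $f$ of types $J$ and $J^c$ as $\Omega_f^+\eta_J$ and $\Omega_f^-\eta_{J^c}$. Let $h$ be the order of the ray class group modulo $\gn$.

We use two classical formulas, valid up to units of $\cO$. First, the class of type $J$ is orthogonal to those of type other than $J^c$, and its pairing with the class of type $J^c$ is $W(f)(f,f)$, where $(f,f)$ is the Petersson norm over $Y$ \cite[\S6]{Gh}. Second, Shimura's formula reads $\Lambda^*(\Ad^0(f),1)=(f,f)/h$; see \cite[Prop.~4.13]{Sh} and \cite[\S7]{HT}. (With the Petersson norm taken at level $K_0(\gn)$, the denominator is the class number of $F$.) Together they give
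\begin{equation}\label{adj}
\frac{[\eta_J,\eta_{J^c}]}{h}\in\cO^\times\cdot\frac{W(f)\Lambda^*(\Ad^0(f),1)}{\Omega_f^+\Omega_f^-}.
\end{equation}

Let $t=\sum_v\psi(v)^{-1}S_v\in\bT$, where $v\nmid \gn p$ runs through primes representing the ray classes. On $L\otimes E$, the operator $t/h$ is the projector onto the part of character $\psi$. Suppose that no form $g$ as in Theorem A exists. Since $f$ is new, we then have $S_k(\gn,\psi)_\gm=\C f$, and so $tL\subset L[f]$. By Theorem \ref{cohom}(i) there is $x\in L$ with $[\eta_J,x]=1$. Hence
$$h=[t\eta_J,x]=[\eta_J,tx]\in[\eta_J,\eta_{J^c}]\,\cO,$$
and the quantity in \eqref{adj} does not lie in $\cP$. \qed

\section{The non-ordinary locus at an auxiliary prime.}

Let $K$ and $\ell$ be as in Theorem \ref{kill}, and let $X$ be the special fiber of the model of $Y_K$ over $\Zb_\ell$. For $v\mid\ell$, the $\ell$-divisible group $A[v^\infty]$ has height two and dimension one. Let $Z_v\subset X$ be the reduced closed locus where it is connected. Then $Z=\bigcup_{v\mid\ell}Z_v$ is the non-ordinary locus. We ignore Tate twists in this section.

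\subsection{Weak Lefschetz.}

\begin{lemma}\label{lefschetz}
The restriction map $\rH^i(X,\kappa)\to\rH^i(Z,\kappa)$ is injective for $i<d$.
\end{lemma}

\begin{proof}
Let $j:X\to X^*$ be the minimal compactification. By (G2), $Z$ is closed in $X^*$ and $X^*\setminus Z$ is affine. By excision we have an exact sequence
$$\rH^{2d-i}_Z(X,\kappa)\to\rH^{2d-i}_c(X,\kappa)\to\rH^{2d-i}(X^*\setminus Z,j_!\kappa).$$
The last term vanishes for $i<d$, by Artin's theorem \cite[XIV 3.2]{SGA}. So the first map is onto. As $X$ is smooth and $Z$ is proper, its Poincar\'e dual is the restriction map.
\end{proof}

\subsection{Proof of Theorem \ref{kill}.}
A finite flat morphism has a trace map on \'etale sheaves. The trace commutes with base change, and on stalks it is the sum over the fiber, counted with multiplicities \cite[XVII 6.2.3]{SGA}. By (G3), the operator $T_v=\tr_{\pi_1}\circ\,\pi_2^*$ is therefore defined over $\Zb_\ell$ and on both fibers. So is $S_v$, the pull-back by $A\mapsto A/A[v]$. Put $D_v=T_v^2-(\ell+1)^2S_v$. (The opposite convention for Hecke operators replaces $T_v,S_v$ by $T_vS_v^{-1},S_v^{-1}$, and only changes $D_v$ by a unit.)

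By (G1), specialization is an isomorphism $\rH^i(X,\kappa)\cong\rH^i(Y_K,\kappa)$, and it commutes with these operators.

Let $W\subset X$ be a reduced locally closed subscheme defined by conditions $A\in Z_{v'}$ or $A\notin Z_{v'}$. Let $\kappa_W$ be the constant sheaf on $W$, extended by zero. The conditions are invariant under isogeny, so $\pi_2^*\kappa_W=\pi_1^*\kappa_W$. The same formulas thus define $T_v$ and $S_v$ on $\rH^\bullet(X,\kappa_W)$, compatibly with restriction and with the excision sequences.

\emph{We claim that $D_v$ kills $\rH^\bullet(X,\kappa_W)$ when $W\subset Z_v$.} At a geometric point of $W$, the group $A[v^\infty]$ is a one-dimensional formal group. It has exactly one subgroup of each order $\ell^a$, the kernel of the $a$-th power of Frobenius. So the section of $\pi_1$ over $W$ given by the kernel of Frobenius on $A[v]$ meets every point of $\pi_1^{-1}(W)$, and each of these points has multiplicity $\ell+1$ in its fiber. Let $\varphi:W\to W$ be the composite of this section with $\pi_2$. Then
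$$T_v=(\ell+1)\varphi^*\quad\text{on }\rH^\bullet(X,\kappa_W)=\rH^\bullet_c(W,\kappa).$$
The map $\varphi^2$ divides $A$ by the subgroup of order $\ell^2$, which is $A[v]$. So $(\varphi^*)^2=S_v$, and the claim follows.

Number the primes above $\ell$ as $v_1,\dots,v_d$, and put $W_a=Z_{v_a}\setminus\bigcup_{b<a}Z_{v_b}$. Excision gives a filtration of $\rH^i(Z,\kappa)$, stable under all the $D_v$, whose $a$-th graded piece is a subquotient of $\rH^i_c(W_a,\kappa)$. This piece is killed by $D_{v_a}$. So the product of the $D_{v_a}$, taken in the order of the filtration, kills $\rH^i(Z,\kappa)$. Lemma \ref{lefschetz} finishes the proof. \qed

\subsection{Concentration in the middle degree.}

\begin{prop}\label{middle}
Assume \LI, and let $K\subset K_1(\gn)$. Then $\rH^i(Y_K,\bV_n(R))_{\gm'}=0$ for $i\neq d$ and $R=\kappa,\cO$. The $\cO$-module $\rH^d(Y_K,\bV_n(\cO))_{\gm'}$ is free, and its reduction modulo $\varpi$ is $\rH^d(Y_K,\bV_n(\kappa))_{\gm'}$.
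\end{prop}

\begin{proof}
Choose a fine $K'\subset K\cap K(p)$. Then choose $\ell$ as in Lemma \ref{primes}(ii), prime to $\Sigma$ and to the level of $K'$. By Theorem \ref{kill} and \eqref{HS}, $D_\ell$ is nilpotent on $\rH^i(Y_K,\bV_n(\kappa))$ and on $\rH^i(Y_K,\bV_n(\kappa)^\vee)$ for $i<d$. Its transpose under Poincar\'e duality is $D_\ell\prod_{v\mid\ell}S_v^{-2}$. So $D_\ell$ is also nilpotent on $\rH^i_c(Y_K,\bV_n(\kappa))$ for $i>d$. Since $D_\ell\notin\gm'$, Proposition \ref{boundary} gives the vanishing for $R=\kappa$. The rest follows from Nakayama's lemma and the long exact sequence of $0\to\cO\xrightarrow{\varpi}\cO\to\kappa\to0$.
\end{proof}

It follows that $\rH^\bullet(Y,\bV_n(E/\cO))_{\gm'}=\rH^d(Y,\bV_n(\cO))_{\gm'}\otimes E/\cO$. By the self-duality in Theorem \ref{cohom}(i), this is the Pontryagin dual of $\rH^d(Y,\bV_n(\cO))_{\gm'}$. Theorem \ref{cohom}(ii) is proved.

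\section{The last step of the Hodge filtration.}

\subsection{The comparison theorem.}
Let $I_p\subset\G_\Q$ be the inertia group at $p$. By {\bf (I)} it lies in $\G_{\widetilde F}$. Let $\mathcal C$ be the category of representations of $I_p$ on finitely generated $\Z_p$-modules which come from Fontaine--Laffaille modules over $\Zb_p$ with filtration in $[0,p-2]$. Let $\mathbf M$ be the covariant functor recovering the module. By \cite{FL}, $\mathcal C$ is stable under subquotients, and each functor $\Fil^j\mathbf M$ is exact.

\begin{theo}[Faltings {\cite[Thms.~2.6, 4.1, 5.3, 6.2]{Fa}}]\label{faltings}
Let $\overline{\mathcal X}$ be smooth and proper of relative dimension $d$ over $\Zb_p$, and let $\mathcal X$ be the complement of a relative normal crossings divisor.

{\rm (i)} Logarithmic Fontaine--Faltings modules $\cV$ on $\overline{\mathcal X}$ with filtration in $[0,p-2]$ give local systems $\mathbb L(\cV)$ on the generic fiber of $\mathcal X$. The functor $\mathbb L$ is fully faithful, and compatible with pull-backs and with tensor products within this range. If $\pi$ is an abelian scheme over $\mathcal X$ with a log smooth compactification, then $\mathbb L(\mathcal H^1_{\log\text{-}\mathrm{dR}})=R^1\pi_*\Z_p$.

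{\rm (ii)} Let $\cV$ have filtration in $[0,a]$, with $a+d\leq p-2$. Then $\rH^d(\mathcal X_{\bar\eta},\mathbb L(\cV))$ lies in $\mathcal C$, where $\bar\eta$ is the geometric generic point, and
$$\Fil^j\mathbf M\bigl(\rH^d(\mathcal X_{\bar\eta},\mathbb L(\cV))\bigr)=\mathbb H^d\bigl(\overline{\mathcal X},\ \Fil^{j-\bullet}\cV\otimes\Omega^\bullet(\log)\bigr),$$
functorially in $(\overline{\mathcal X},\mathcal X,\cV)$.
\end{theo}

These statements are proved modulo each power of $p$, and we have passed to the limit. See also \cite[\S6]{MT} for an account.

\subsection{Cusp forms from \'etale cohomology.}
For a representation $M$ whose Tate twist $M(|m|)$ lies in $\mathcal C$, put
$$\Phi(M)=\Fil^{|n|+d}\mathbf M(M(|m|)).$$
The functor $\Phi$ is exact. Fix a fine $K\subset K_1(\gn)$, maximal at $p$, and enlarge $\Sigma$ to contain its bad primes.

\begin{prop}\label{top}
Assume \LI. Then $\Phi$ is defined on $\rH^d(Y,\bV_n(\cO))_{\gm'}$, and there is a $\bT$-linear isomorphism
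$$\Phi\bigl(\rH^d(Y,\bV_n(\cO))_{\gm'}\bigr)\cong\cS_{\gm'}\otimes_{\Z_p}\Zb_p.$$
\end{prop}

\begin{proof}
\emph{Level $K$.} On $\overline Y_K$, the action of $\go$ splits $\mathcal H^1_{\log\text{-}\mathrm{dR}}(\mathcal A)\otimes_{\Z_p}\cO$ into pieces $\mathcal H_\tau$ of rank two. Put $\omega_\tau=\Fil^1\mathcal H_\tau$ and $\nu_\tau=\wedge^2\mathcal H_\tau$. The polarization shows that the Tate twist $\nu_\tau(1)$ is constant. So
$$\cV=\bigotimes_\tau\Sym^{n_\tau}\mathcal H_\tau\otimes\nu_\tau(1)^{m_\tau}$$
has filtration in $[0,|n|]$. Since $n_\tau<p$, the symmetric powers are direct summands of tensor powers, and Theorem \ref{faltings}(i) gives $\mathbb L(\cV)=\bV_n(\cO)(|m|)$. By {\bf (II)}, Theorem \ref{faltings}(ii) applies.

For $j=|n|+d$, the complex $\Fil^{j-\bullet}\cV\otimes\Omega^\bullet(\log)$ has a single non-zero term, in degree $d$. By the Kodaira--Spencer isomorphism, this term is
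$$\Fil^{|n|}\cV\otimes\Omega^d(\log)=\bigotimes_\tau\omega_\tau^{k_\tau}\otimes\nu_\tau^{m_\tau-1},$$
the line bundle of modular forms of weight $k$. Hence $\Phi(\rH^d(Y_K,\bV_n(\cO)))$ is the module of geometric modular forms of weight $k$ on $\overline Y_K\otimes_{\Z_p}\cO$.

\emph{Operators away from $p$.} An element of $G(\A_f^p)$ gives a morphism $Y_{K'}\to Y_K$, for small fine $K'$ maximal at $p$, together with a prime-to-$p$ quasi-isogeny of universal abelian schemes. The morphism extends to toroidal compactifications once the fan for $K'$ is refined. By functoriality, our identification is $G(\A_f^p)$-equivariant in the limit over $K$, after inverting $p$. Modules of modular forms are torsion free, so it commutes with $K_1(\gn)/K$ and with all Hecke operators away from $p$.

\emph{Level $K_1(\gn)$.} By Proposition \ref{middle} and \eqref{HS},
$$\rH^d(Y,\bV_n(\cO))_{\gm'}=\rH^d(Y_K,\bV_n(\cO))_{\gm'}^{K_1(\gn)}.$$
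The exact functor $\Phi$ commutes with localization and with invariants, and only cusp forms survive at $\gm'$. The $q$-expansion principle (\S\ref{hecke}) now gives the isomorphism, compatibly with the $T_\ga$ for $\ga$ prime to $p$.

\emph{Operators at $p$.} We use an observation of Diamond \cite{Dia}. Let $\ga$ divide a power of $p$. As $p$ is prime to $\gn$, strong multiplicity one shows that $T_{0,\ga}$ agrees on $\cS\otimes E$ with an element of $\bT'\otimes E$. By \S\ref{charzero} they also agree on $\rH^d(Y,\bV_n(E))_{\gm'}$. Both lattices are torsion free, so the isomorphism commutes with $T_{0,\ga}$.
\end{proof}

\section{Freeness and the Gorenstein property.}\label{free}

\subsection{Proof of Theorem B.}
The assertions about degrees are contained in Proposition \ref{middle}. By the same proposition, $H=\rH^d(Y,\bV_n(\cO))_\gm$ is free over $\cO$, and $\overline H=H/\varpi H$ equals $\rH^d(Y,\bV_n(\kappa))_\gm$. Let $s\geq1$ be the rank of $\cS_\gm$. By \S\S\ref{hecke}--\ref{charzero}, $\T_\gm$ has rank $s$ and $H$ has rank $2^ds$.

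\smallskip
(i) Every newform $g$ contributing to $H$ has residual representation $\rb$. By Theorem \ref{BL} and the Brauer--Nesbitt theorem, the $\G_{\widetilde F}$-module $\overline H$ therefore has $s$ Jordan--H\"older factors, each isomorphic to the irreducible representation $\overline R$ of Lemma \ref{irred}.

For a $\kappa[\G_{\widetilde F}]$-subquotient $M$ of $\overline H$, put $\mu(M)=\dim_{\overline\F_p}\Phi(M)/[\kappa:\F_p]$. This is additive in exact sequences. By Proposition \ref{top} and the exactness of $\Phi$,
$$\mu(\overline H)=\dim_\kappa\cS_\gm/\varpi=s,\qquad\mu(\overline H[\gm])=\dim_\kappa(\cS/\varpi)[\gm].$$
The first equality shows that $\mu(\overline R)=1$, so $\mu$ is the length.

If the reduction of $g\in\cS$ is killed by $\gm$, then \eqref{coef} gives $c_0(g,\ga)\equiv c_0(f,\ga)\,c_0(g,\go)\pmod\cP$ for all $\ga$. This means that $g\equiv c_0(g,\go)f\pmod{\varpi\cS}$. So $(\cS/\varpi)[\gm]$ is the line spanned by $f$. Hence $\overline H[\gm]$ has length one. It is isomorphic to $\overline R$, and has dimension $2^d$.

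\smallskip
(ii) By Theorem \ref{cohom}(i), we have $H\cong\Hom_\cO(H,\cO)$ as $\T_\gm$-modules. So $H/\gm H$ is dual to $\overline H[\gm]$, and has dimension $2^d$. Nakayama's lemma gives a surjection $\T_\gm^{\,2^d}\to H$. Both sides are free of rank $2^ds$ over $\cO$, so it is an isomorphism.

\smallskip
(iii) By (ii) and self-duality, $\Hom_\cO(\T_\gm,\cO)^{2^d}\cong\T_\gm^{\,2^d}$. Thus $\Hom_\cO(\T_\gm,\cO)$ is projective over the local ring $\T_\gm$, hence free of rank one. This says that $\T_\gm$ is Gorenstein. \qed

\subsection{The normalization at $p$.}

\begin{rque}\label{norm}
Theorem B also holds for the algebra generated by the unnormalized $T_\ga$. To see this, let $A$ be the image of $\bT'$ in the endomorphisms of $\rH^d(Y,\bV_n(\cO))_{\gm'}$. It suffices to show that $T_{0,\gp^e}\in A$ for all $\gp\mid p$ and $e\geq1$.

By \cite{Ca}, the representations $\rho_g$ of the newforms occurring in this module come from one representation $\rho_A:\G_F\to\GL_2(A)$. By \cite{Sk}, each $\rho_g$ is crystalline at $\gp$, its filtration at $\tau\mid\gp$ jumps at $m_\tau$ and $k_0-1-m_\tau$, and its linearized Frobenius has characteristic polynomial $X^2-c(g,\gp)X+\psi_g(\gp)\N(\gp)$.

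As $k_0-1\leq p-2$, the restriction of $\rho_A$ at $\gp$ has a Fontaine--Laffaille module $\bigoplus_{\tau\mid\gp}M_\tau$. The Fontaine--Laffaille functor is exact, so it commutes with tensoring by finite $A$-modules. Hence each $M_\tau$ is flat, thus free of rank two, over $A$. Since $M_\tau=\Fil^{m_\tau}M_\tau$, the divided Frobenius maps $p^{-m_\tau}\varphi$ compose to an $A$-linear endomorphism of $M_\tau$. Its trace is $T_{0,\gp}$ and its determinant is $T_{0,\gp}^2-T_{0,\gp^2}$. These lie in $A$, and by the Hecke relations so do all the $T_{0,\gp^e}$.
\end{rque}

\end{document}
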